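\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\del}{\partial}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\title{Short orthogonal nets on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isometric immersion of a hyperbolic manifold into euclidean space with flat
normal bundle induces orthogonal coordinates whose Lam\'e coefficients satisfy
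$\sum_i v_i^2\leq1$. This intrinsic structure accounts for the obstructions to
such immersions coming from the fundamental group and from volume growth. This
paper shows that a complete hyperbolic manifold carries the structure if and
only if it is simply connected, and that on hyperbolic space the coefficients
need decay no faster than exponentially. Both obstructions are therefore sharp
at the intrinsic level. Every riemannian metric on the plane is shown to carry
the structure as well. The existence of the immersion itself is left open.
\end{abstract}
\maketitle

\section{Introduction}

Hilbert's theorem~\cite{Hil} states that the hyperbolic plane has no isometric
immersion into $\R^3$. In higher dimensions, E.~Cartan~\cite{Car} showed that
$\R^{2n-1}$ is the smallest euclidean space in which $\HH^n$ can be locally
isometrically immersed, and that the normal bundle is then flat.
J.~D.~Moore~\cite{Moo} conjectured that no such immersion is defined on the
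whole of $\HH^n$ (see also his recent preprint~\cite{Moo2}). One more dimension
is enough if the normal bundle is allowed to be curved~\cite{Gui}. A natural
form of the problem in arbitrary codimension, considered by
D.~Brander~\cite{Bra} and by M.~Dajczer, C.-R.~Onti and
Th.~Vlachos~\cite{DOV}, is therefore whether $\HH^n$ has an isometric immersion
\emph{with flat normal bundle} into some $\R^N$.

Such an immersion leaves a trace in the intrinsic geometry. Its lines of
curvature are the coordinate lines of functions $x_1,\ldots,x_n$ in which the
metric takes the form
\begin{equation}\label{eq:short}
g=v_1^2\,\d x_1^2+\cdots+v_n^2\,\d x_n^2,\qquad\text{with}\qquad
v_i>0,\quad v_1^2+\cdots+v_n^2\leq 1.
\end{equation}
Here $v_i^{-2}=1+|\eta_i|^2$, where $\eta_i$ is the $i$th principal normal. I
call a structure of this kind a \emph{short net}. When $N=2n-1$, the last
inequality is an equality, and the vector fields
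$\del_{x_1}\pm\cdots\pm\del_{x_n}$ have unit length. For $n=2$ they form a
Chebyshev net, and Hilbert's theorem follows because, by the formula of
Hazzidakis~\cite{Haz}, every quadrilateral of this net has area less than
$2\pi$. Thus in codimension one the contradiction is entirely intrinsic.

\begin{example}\label{ex:horo} Consider the upper half space, with metric
\begin{equation}\label{eq:hyp}
g=y^{-2}(\d s_1^2+\cdots+\d s_{n-1}^2+\d y^2).
\end{equation}
For a constant $\Lambda>0$, put $x_j=\Lambda s_j$ for $j<n$, so that
$v_j=1/(\Lambda y)$. On the horoball $\Lambda y>\sqrt{n-1}$, a function $x_n$
of $y$ can be chosen so that $\sum_i v_i^2=1$. This is the net of the classical
pseudosphere and of its analogues in higher dimensions. No relabelling of the
coordinate hypersurfaces makes it short on all of $\HH^n$: if $x_j=G(s_j)$,
then
\[
v_j=\frac1{y\,|G'(s_j)|}
\]
is unbounded on every hypersurface $x_j=\mathrm{const}$, since neighbouring
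hypersurfaces diverge as $y\to0$.
\end{example}

In a short net, neighbouring hypersurfaces must stay a bounded distance apart,
in all $n$ mutually orthogonal families at once. This is a strong demand in
negative curvature, and it has two well-known consequences. First,
Y.~Nikolayevsky~\cite{Nik}, extending work of F.~Xavier~\cite{Xav} and
F.~Pedit~\cite{Ped}, showed that a complete hyperbolic manifold with an
immersion of the above kind is simply connected. Second, D.~Bolotov~\cite{Bol}
showed that the mean curvature is unbounded, and this was improved
in~\cite{DOV} to exponential growth of the second fundamental form. Both
conclusions follow from~\eqref{eq:short} alone.

This suggests two questions. Does~\eqref{eq:short} already lead to a
contradiction on $\HH^n$? That would prove the non-immersion theorem in every
dimension and codimension, including Moore's conjecture. If it does not, does
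it at least force the $v_i$ to decay faster than exponentially? The main result
of this paper answers both questions in the negative.

\begin{thm}\label{t:main}
A complete manifold of constant curvature $-1$ and dimension $n\geq2$ carries a
short net if and only if it is simply connected. Moreover, there is a
diffeomorphism $(x_1,\ldots,x_n)\colon\HH^n\to\R^n$ for
which~\eqref{eq:short} holds and
\[
v_i\geq c\,e^{-18r}\qquad\text{for all}\quad i\in\{1,\ldots,n\},
\]
where $r$ is the distance from a fixed point and $c>0$ is a constant.
\end{thm}

The ``only if'' part is Nikolayevsky's obstruction. The new content is the
existence statement and the estimate, in which I have not tried to optimize the
exponent. In dimension two, no hypothesis on the curvature is needed for
existence, in contrast with the situation for Chebyshev nets.

\begin{thm}\label{t:plane}
For every riemannian metric $g$ on a surface $M$ diffeomorphic to the plane,
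there is a diffeomorphism $(x_1,x_2)\colon M\to\R^2$ for
which~\eqref{eq:short} holds.
\end{thm}

These theorems settle only the intrinsic part of the immersion problem. I do
not construct an immersion of $\HH^n$ with flat normal bundle, nor do I claim
that the nets built here come from one. What follows from
Theorem~\ref{t:main} is that a proof of non-existence, or of superexponential
growth of the second fundamental form, must use more than~\eqref{eq:short}.

The construction modifies Example~\ref{ex:horo} in a sequence of horizontal
layers. In each layer, one family of vertical hypersurfaces is slid inwards to
make up for its divergence. The horizontal hypersurfaces have to tilt steeply
in order to remain orthogonal, but each of them lies in a single layer, and so
suffers only a bounded distortion.

The paper is organized as follows. In Section~\ref{sec:nets}, I recall how
short nets arise from immersions, and derive the two obstructions from them.
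Section~\ref{sec:plane} describes the sliding operation in the plane and uses
it to prove Theorem~\ref{t:plane}. The proof of Theorem~\ref{t:main} is given
in Section~\ref{sec:hyp}.

All manifolds are connected, and all metrics and maps are smooth. The
\emph{flow} of a compactly supported function $u$ on $\R$ means the flow of the
vector field $u(t)\del_t$. In Sections~\ref{sec:plane} and~\ref{sec:hyp},
$\nabla$ and $|\cdot|$ denote the euclidean gradient and norm.

\section{Flat normal bundles and their intrinsic geometry}\label{sec:nets}

The results of this section are known~\cite{Car,DOV,Moo,Nik}. I include the
proofs in order to make clear what is intrinsic.

\subsection{Short nets}

\begin{defn} A \emph{short net} on a riemannian $n$-manifold $(M,g)$ is given
locally by closed $1$-forms $\theta_1,\ldots,\theta_n$, agreeing on overlaps up
to order and sign, such that $g=\sum_i v_i^2\theta_i^2$ for positive functions
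$v_i$ with $\sum_i v_i^2\leq1$.
\end{defn}

Functions $x_1,\ldots,x_n$ on $M$ whose differentials are nonzero and pairwise
orthogonal satisfy $g=\sum_iv_i^2\,\d x_i^2$ with $v_i=1/|\d x_i|_g$. They
therefore define a short net as soon as $|\d x_i|_g\geq\sqrt n$ for all $i$.

\begin{prop}\label{p:imm} An isometric immersion with flat normal bundle of a
manifold $M$ of constant curvature $-1$ into $\R^N$ induces a short net on $M$,
with $v_i^{-2}=1+|\eta_i|^2$.
\end{prop}
\begin{proof} Since the shape operators commute, each tangent space has an
orthonormal basis $e_i$ in which the second fundamental form is
$\alpha(e_i,e_j)=\delta_{ij}\eta_i$. The Gauss equation gives
$\ip{\eta_i,\eta_j}=-1$ for $i\neq j$. In particular the $\eta_i$ are distinct,
so the frame is unique up to order and sign, and locally smooth. Let $\omega_i$
be the dual coframe and $\omega_{ij}$ the Levi-Civita connection forms.

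Add to the normal bundle a trivial line bundle with parallel unit section
$e_0$. The sections $a_i=v_i(\eta_i+e_0)$, with $v_i=(1+|\eta_i|^2)^{-1/2}$,
are orthonormal, and $\ip{a_i,e_0}=v_i$. Hence $\sum_iv_i^2\leq1$ by Bessel's
inequality. The tensor $\beta=\alpha+g\,e_0$ satisfies the Codazzi equation,
and $\beta(e_i,\cdot)=\theta_ia_i$ with $\theta_i=\omega_i/v_i$. Writing $D$
for the connection on the extended normal bundle, the Codazzi equation reads
\[
\d\theta_i\,a_i-\theta_i\wedge Da_i
=\textstyle\sum_j\omega_{ij}\wedge\theta_j\,a_j.
\]
The inner product of this equation with $a_i$ is $\d\theta_i=0$.
\end{proof}

\begin{lemma}\label{l:global} Let $M$ be complete and simply connected, with a
short net. Then $\theta_i=\d x_i$ for a diffeomorphism
$x=(x_1,\ldots,x_n)\colon M\to\R^n$ whose inverse is $1$-Lipschitz.
\end{lemma}
\begin{proof} By simple connectivity, the $\theta_i$ may be chosen globally,
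and they are exact. The flat metric $\sum_i\theta_i^2$ dominates $g$, so it is
complete. Thus $x$ is a local isometry from a complete manifold to $\R^n$,
hence a covering, hence a diffeomorphism.
\end{proof}

\subsection{The two obstructions}

\begin{prop}\label{p:pi1} A complete hyperbolic manifold with a short net is
simply connected.
\end{prop}
\begin{proof} Lift the net to $\HH^n$ and apply Lemma~\ref{l:global}. A deck
transformation $\gamma$ permutes the forms $\pm\d x_i$, so some power
$\gamma^k$, with $k\geq1$, is a translation in the coordinates $x$. Then
$\gamma^k$ moves all points of $\HH^n$ by a bounded distance, so it acts
trivially on the sphere at infinity, and is the identity. An isometry of finite
order has a fixed point in $\HH^n$, so $\gamma$ is the identity too.
\end{proof}

\begin{prop}\label{p:growth} For a short net on $\HH^n$, let $\mu(r)$ be the
minimum of $v_1,\ldots,v_n$ on a closed ball of radius $r\geq1$. Then
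$\mu(r)\leq C\,r\,e^{-(n-1)r/n}$, where $C$ depends only on $n$.
\end{prop}
\begin{proof} The diffeomorphism $x$ maps the ball into a euclidean ball of
radius $r/\mu(r)$, and does not decrease volume. Hence $e^{(n-1)r}$ is at most
a constant multiple of $(r/\mu(r))^n$.
\end{proof}

\section{Plane geometry: sliding the leaves of a net}\label{sec:plane}

\subsection{Orthogonal pairs of flows}

The basic operation is an explicit deformation of the cartesian net in the
$(s,y)$-plane, depending on two functions of one variable.

\begin{lemma}\label{l:slide} Let $u$ be an odd function with compact support in
$(-a,a)$, and let $\kappa$ be a function whose derivative has compact support.
Let $\phi$ and $\psi$ be the flows of $u$ and $\kappa'$, put
$U(s)=\int_{-\infty}^su$, and define
\[
A(s,y)=\phi_{\kappa(y)}(s),\qquad B(s,y)=\psi_{-U(s)}(y).
\]
Then $A_s>0$, $B_y>0$, and
\begin{equation}\label{eq:slopes}
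A_y=u(s)\kappa'(y)A_s,\qquad B_s=-u(s)\kappa'(y)B_y.
\end{equation}
In particular $\nabla A$ and $\nabla B$ are nonzero and orthogonal. Moreover,
$B=y$ outside a compact subset of $(-a,a)\times\operatorname{supp}\kappa'$.
\end{lemma}
\begin{proof} The maps $\phi_t$ and $\psi_t$ are increasing diffeomorphisms,
which gives the inequalities. A flow preserves its generator, so
$u(\phi_t(s))=\phi_t'(s)u(s)$. Hence
\[
A_y=\kappa'(y)\,u(A)=\kappa'(y)\,u(s)A_s,
\]
and in the same way $B_s=-u(s)\kappa'(B)=-u(s)\kappa'(y)B_y$. Since $u$ is odd,
$U$ has compact support in $(-a,a)$, and the last assertion follows.
\end{proof}

If $\kappa$ passes from $0$ to $1$ across a horizontal strip, then the level
curves of $A$ are vertical on either side of the strip, and their labels on the
two sides differ by $\phi_1$. The level curves of $B$ are disturbed only in a
compact rectangle, and leave it at the height at which they entered.

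\begin{rem}\label{r:linear} In both applications, $t\,u(t)\geq0$ for all $t$,
and $u(t)=Lt$ on some interval $[-b,b]$. Then $|\phi_t(s)|$ is nondecreasing in
$t$. Consequently, if $t\geq0$ and $|\phi_t(s)|\leq b$, the whole orbit segment
from $s$ to $\phi_t(s)$ lies in $[-b,b]$, and $\phi_t'(s)=e^{Lt}$.
\end{rem}

To estimate $B$, a bound on the derivative of a flow over a long time is
needed. Gronwall's inequality gives an exponential bound, which is too weak for
Theorem~\ref{t:main}. For a generator of constant sign the bound is quadratic.
This is an elementary instance of a phenomenon studied by L.~Polterovich and
M.~Sodin~\cite{PS}.

\begin{lemma}\label{l:quad} Let $w\geq0$ have compact support, and let $\chi$
be its flow. There is a constant $C$ such that
\[
(1+C|t|)^{-2}\leq\chi_t'(z)\leq(1+C|t|)^2\qquad\text{for all}\quad t,z\in\R.
\]
\end{lemma}
\begin{proof} Let $K=\sup|w''|$. Then $0\leq w(z)+hw'(z)+\frac12Kh^2$ for all
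$h$, which gives Glaeser's inequality $(w')^2\leq2Kw$~\cite{Gla}. If $w(z)=0$,
then $w'(z)=0$ and $\chi_t'(z)=1$. Otherwise $w$ is positive on the orbit of
$z$, and the time derivative of $w^{-1/2}$ along this orbit is
$-\frac12w'w^{-1/2}$, which is at most $\sqrt{K/2}$ in absolute value. Since
$\chi_t'(z)=w(\chi_t(z))/w(z)$, it follows that
\[
\chi_t'(z)^{1/2}\leq1+|t|\sqrt{K/2}\;w(\chi_t(z))^{1/2}\leq1+C|t|.
\]
The lower bound is obtained by applying this to $\chi_{-t}$.
\end{proof}

\subsection{Arbitrary metrics on the plane}

For a general metric, both families of curves may diverge, so they are slid
inwards alternately.

\begin{proof}[Proof of Theorem~\ref{t:plane}] By uniformization,
$M=(-a,a)^2$ with $a\in\{1,\infty\}$ and $g=\lambda^2(\d s^2+\d y^2)$. A short
net for a larger conformal metric is short for $g$, so after increasing
$\lambda$, I may assume that $g$ is complete.

Choose $0<a_1<a_2<\cdots$ tending to $a$. For $k\geq2$, let $L_k\geq0$ satisfy
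$e^{L_k}\geq\lambda$ on $[-a_{k+3},a_{k+3}]^2$. Let $u_k$ be odd, with compact
support in $(-a_k,a_k)$, such that $t\,u_k(t)\geq0$ everywhere and
$u_k(t)=L_kt$ for $|t|\leq a_{k-1}$. Let $\kappa_k\colon\R\to[0,1]$ be even,
equal to $0$ on a neighbourhood of $[-a_k,a_k]$ and to $1$ on a neighbourhood
of $\{|t|\geq a_{k+1}\}$. Let $\phi^k$, $A_k$ and $B_k$ be given by
Lemma~\ref{l:slide}, and put
\[
Q_k=\begin{cases}
\{|s|<a_k<|y|<a_{k+1}\}&\text{for $k$ even,}\\
\{|y|<a_k<|s|<a_{k+1}\}&\text{for $k$ odd.}
\end{cases}
\]
These open sets are disjoint. Define $\tilde s=B_k(y,s)$ on $Q_k$ for $k$ odd,
and $\tilde s=s$ elsewhere. Similarly, define $\tilde y=B_k(s,y)$ on $Q_k$ for
$k$ even, and $\tilde y=y$ elsewhere. Both functions are smooth. The flow of
$\kappa_k'$ preserves the set $\{a_k<|t|<a_{k+1}\}$, so $|\tilde s|>a_k$ on
$Q_k$ for $k$ odd, and $|\tilde y|>a_k$ on $Q_k$ for $k$ even. Now set
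\[
\sigma=\bigl(\phi^2_{\kappa_2(y)}\circ\phi^4_{\kappa_4(y)}\circ\cdots\bigr)
(\tilde s),\qquad
\tau=\bigl(\phi^3_{\kappa_3(s)}\circ\phi^5_{\kappa_5(s)}\circ\cdots\bigr)
(\tilde y).
\]
Locally, all but finitely many factors are the identity, so $\sigma$ and $\tau$
are smooth functions with values in $(-a,a)$.

On $Q_k$ with $k$ even, $\kappa_l(y)$ is $1$ for $l<k$ and $0$ for $l>k$, so
$\sigma$ is a fixed diffeomorphism applied to $A_k(s,y)$. Also $\tau=B_k(s,y)$
there: the factors with $l>k$ have time zero, and those with $l<k$ fix
$\tilde y$. Hence $\nabla\sigma$ and $\nabla\tau$ are nonzero and orthogonal on
$Q_k$. The same holds for $k$ odd, with the roles of the variables exchanged.
Outside all the $Q_k$, \eqref{eq:slopes} gives $\sigma_y=\tau_s=0$, while
$\sigma_s$ and $\tau_y$ are positive. So the gradients are nonzero and
orthogonal everywhere.

I claim that for each $b<a$, the function $\lambda/|\nabla\sigma|$ is bounded
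on $\{|\sigma|\leq b\}$. Choose an even $p$ with $b\leq a_{p-1}$. On this set
$|\tilde s|\leq b$ by Remark~\ref{r:linear}. The set therefore misses $Q_k$ for
all odd $k\geq p-1$, and lies in $\{|s|\leq a_{p-1}\}$. Its part with
$|y|\leq a_{p+1}$ is compact. At any other point of the set, $\tilde s=s$ and
$a_{k+1}\leq|y|\leq a_{k+3}$ for some even $k\geq p$. By Remark~\ref{r:linear},
the factors of $\sigma$ with index at least $p$ have derivative at least $1$
there, and the factor with index $k$ has derivative $e^{L_k}\geq\lambda$. The
finitely many factors with index less than $p$ have derivatives bounded below
by positive constants. Thus $\sigma_s/\lambda$ is bounded below by a positive
constant depending only on $p$, which proves the claim.

There is consequently a smooth function $G$ on $(-a,a)$, with $G'>0$, such that
$G'(\sigma)|\nabla\sigma|\geq2\lambda$ on $M$. Then $x_1=G(\sigma)$ satisfies
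$|\d x_1|_g\geq2$. The same argument gives a function $x_2$ of $\tau$ with
$|\d x_2|_g\geq2$. These functions define a short net, and
Lemma~\ref{l:global} completes the proof.
\end{proof}

\section{Hyperbolic space}\label{sec:hyp}

\subsection{The layers}

For $n\geq3$, the orthogonality conditions do not allow all the vertical
families to be moved at once by Lemma~\ref{l:slide}. They are moved in turn, so
that in each layer the net is the product of a plane net and a cartesian one.

Work in the model~\eqref{eq:hyp} and put $m=n-1$. Fix a function $w\geq0$ with
compact support in $(1,2)$ and integral $1$. Fix also an odd function $u$ with
compact support in $(-2,2)$, such that $t\,u(t)\geq0$ everywhere and
$u(t)=(m\log2)\,t$ for $|t|\leq1$. From now on, $C$ denotes a positive constant
depending only on $n$, $u$ and $w$, whose value may change from line to line.
For $k\geq1$, define
\[
u_k(t)=2^ku(2^{-k}t),\qquad\kappa_k(y)=\int_{2^ky}^\infty w(z)\,\d z,
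\]
and let $\phi^k$, $U_k$, $A_k$ and $B_k$ be given by Lemma~\ref{l:slide}. Then
\begin{equation}\label{eq:sizes}
|u_k'|\leq C,\qquad|U_k|\leq C\,4^k,\qquad|u_k(s)\kappa_k'(y)|\leq C\,4^k.
\end{equation}
The \emph{$k$th layer} is the region $2^{-k}\leq y\leq2^{1-k}$. In it,
$\kappa_l(y)$ is $1$ for $l<k$ and $0$ for $l>k$. Its \emph{index} is the
number $j\in\{1,\ldots,m\}$ congruent to $k$ modulo $m$.

For $j\in\{1,\ldots,m\}$, define
\begin{equation}\label{eq:sigma}
\sigma_j=\bigl(\phi^j_{\kappa_j(y)}\circ\phi^{j+m}_{\kappa_{j+m}(y)}\circ
\phi^{j+2m}_{\kappa_{j+2m}(y)}\circ\cdots\bigr)(s_j).
\end{equation}
Define $\tau=y$ for $y\geq1$, and $\tau=B_k(s_j,y)$ in the $k$th layer, where
$j$ is its index. The composition~\eqref{eq:sigma} is locally finite, and
$\tau=y$ near the boundary of each layer, so these functions are smooth. Note
that $2^{-k}\leq\tau\leq2^{1-k}$ in the $k$th layer.

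\begin{prop}\label{p:orth} The gradients of $\sigma_1,\ldots,\sigma_m,\tau$ are
everywhere nonzero and pairwise orthogonal.
\end{prop}
\begin{proof} For $y\geq1$, these functions are the cartesian coordinates. In
the $k$th layer, of index $j$, the function $\sigma_j$ is a fixed
diffeomorphism applied to $A_k(s_j,y)$, while $\tau=B_k(s_j,y)$. For $i\neq j$,
the function $\sigma_i$ is a fixed diffeomorphism applied to $s_i$. The result
follows from Lemma~\ref{l:slide}.
\end{proof}

\subsection{Estimates}

A vertical hypersurface far from the axis is not reached by the early layers,
and so it diverges from its neighbours for a long time. The next lemma shows
that this is compensated by a factor depending only on the hypersurface.

\begin{lemma}\label{l:sigma} In the $k$th layer, for every
$j\in\{1,\ldots,m\}$,
\[
C^{-1}\leq y\,(1+\sigma_j^2)^{1/2}\,|\nabla\sigma_j|\leq C\,4^k(|s_j|+2^k).
\]
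\end{lemma}
\begin{proof} Put $k_i=j+(i-1)m$, and let $l\geq0$ be the number of $i\geq1$
with $k_i\leq k$, so that
\begin{equation}\label{eq:kl}
m(l-1)<k<m(l+1).
\end{equation}
Only the first $l$ factors in~\eqref{eq:sigma} are nontrivial, and all of them,
except possibly the last, have time $1$. Define
\[
t_l=s_j,\qquad t_{i-1}=\phi^{k_i}_{\kappa_{k_i}(y)}(t_i),\qquad
q_i=2^{-k_i}|t_{i-1}|\qquad\text{for}\quad i\in\{1,\ldots,l\}.
\]
Then $t_0=\sigma_j$ and $|t_0|\geq|t_1|\geq\cdots\geq|t_l|$, so
$q_{i+1}\leq2^{-m}q_i$. Hence there is a $p\in\{0,\ldots,l\}$ such that $q_i>1$
exactly when $i\leq p$.

The derivative $\del\sigma_j/\del s_j$ is the product of the derivatives of the
$l$ factors at the points $t_i$. If $i<p$, then $q_i>2$, so $t_{i-1}$ lies
outside the support of $u_{k_i}$ and the derivative is $1$. If $i=p$, the
derivative lies between $C^{-1}$ and $C$, by~\eqref{eq:sizes}. If $i>p$, it is
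$2^{m\kappa_{k_i}(y)}$, by Remark~\ref{r:linear}. Therefore
\[
C^{-1}2^{m(l-p-1)}\leq\frac{\del\sigma_j}{\del s_j}\leq C\,2^{ml}.
\]
If $p\geq1$, then $|\sigma_j|\geq|t_{p-1}|>2^{k_p}>2^{m(p-1)}$. Thus
$(1+\sigma_j^2)^{1/2}\geq2^{m(p-1)}$, and this also holds when $p=0$. Together
with~\eqref{eq:kl}, this gives
\[
(1+\sigma_j^2)^{1/2}\,\frac{\del\sigma_j}{\del s_j}
\geq C^{-1}2^{m(l-2)}\geq C^{-1}2^{k-3m},
\]
and the lower bound follows since $y\geq2^{-k}$.

For the upper bound, \eqref{eq:kl} gives $\del\sigma_j/\del s_j\leq C\,2^k$.
The derivative $\del\sigma_j/\del y$ vanishes unless the layer has index $j$,
in which case it equals $u_k(s_j)\kappa_k'(y)\,\del\sigma_j/\del s_j$. So
$|\nabla\sigma_j|\leq C\,8^k$ by~\eqref{eq:sizes}. Finally, all $l$ factors are
supported in $[-2^{k+1},2^{k+1}]$, so $|\sigma_j|\leq|s_j|+2^{k+1}$.
\end{proof}

\begin{lemma}\label{l:tau} In the $k$th layer,
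\[
C^{-1}\leq y\,(\tau^{-1}+\tau^{-9})\,|\nabla\tau|\leq C\,2^{18k}.
\]
\end{lemma}
\begin{proof} In the variable $z=2^ky$, the vector field $\kappa_k'(y)\del_y$
becomes $-4^kw(z)\del_z$. Thus, if $\chi$ is the flow of $w$,
\[
B_k(s,y)=2^{-k}\chi_T(2^ky),\qquad\text{where}\quad T=4^kU_k(s).
\]
By~\eqref{eq:sizes}, $|T|\leq C\,16^k$, so Lemma~\ref{l:quad} gives
$C^{-1}2^{-8k}\leq\del\tau/\del y\leq C\,2^{8k}$. It follows
from~\eqref{eq:slopes} and~\eqref{eq:sizes} that
$C^{-1}2^{-8k}\leq|\nabla\tau|\leq C\,2^{10k}$. Both $y$ and $\tau$ lie in
$[2^{-k},2^{1-k}]$, so $y(\tau^{-1}+\tau^{-9})$ lies between $C^{-1}2^{8k}$ and
$C\,2^{8k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}] In view of
Proposition~\ref{p:pi1}, it remains to construct the net on $\HH^n$. For a
constant $\Lambda>0$, define
\[
x_j=\Lambda\int_0^{\sigma_j}(1+t^2)^{1/2}\,\d t\quad\text{for}\quad
j\in\{1,\ldots,m\},\qquad
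x_n=\Lambda\bigl(\log\tau-\tfrac18\tau^{-8}\bigr).
\]
By Proposition~\ref{p:orth}, $g=\sum_iv_i^2\,\d x_i^2$ with
$v_i^{-1}=y|\nabla x_i|$. In the layers, these quantities are estimated by
Lemmas~\ref{l:sigma} and~\ref{l:tau}. For $y\geq1$, they are
\[
v_j^{-1}=\Lambda y\,(1+s_j^2)^{1/2},\qquad v_n^{-1}=\Lambda(1+y^{-8}).
\]
Hence $v_i\leq C/\Lambda$ on the whole of $\HH^n$, and the net is short once
$\Lambda$ is large enough. By Lemma~\ref{l:global}, $(x_1,\ldots,x_n)$ is then
a diffeomorphism onto $\R^n$.

The distance $r$ from the point $s=0$, $y=1$ satisfies
\[
2\cosh r=\frac{1+|s|^2+y^2}{y},
\]
so each of $y$, $1/y$ and $|s|$ is at most $2\cosh r$. In the $k$th layer,
moreover, $2^k\leq2/y$. The upper bounds in the two lemmas, and the formulae
for $y\geq1$, therefore give $v_i^{-1}\leq C\Lambda\cosh^{18}r$ for all $i$, as
required.
\end{proof}

\begin{cor} For every $n\geq2$, the hyperbolic metric on $\HH^n$ is dominated by
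a complete conformal metric $\hat g$ which has global orthogonal coordinates
$x\colon\HH^n\to\R^n$ such that the commuting vector fields
$\del_{x_1}\pm\cdots\pm\del_{x_n}$ all have unit length. The conformal factor
can be chosen to grow at most exponentially.
\end{cor}
\begin{proof} Take $\hat g=g/\sum_iv_i^2$, with $v_i$ as in
Theorem~\ref{t:main}.
\end{proof}

Proposition~\ref{p:growth} and Theorem~\ref{t:main} together show that
exponential decay of the Lam\'e coefficients is both unavoidable and attainable
for short nets on $\HH^n$. Whether some short net on $\HH^n$ is the net of
lines of curvature of an isometric immersion remains open.

\begin{thebibliography}{99}

\bibitem{Bol} D. Bolotov, \textit{On an isometric immersion with a flat normal
connection of the Lobachevsky space $L^n$ into the Euclidean space
$\R^{n+m}$}, Math. Notes \textbf{82} (2007) 10--12.

\bibitem{Bra} D. Brander, \textit{Results related to generalizations of
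Hilbert's non-immersibility theorem for the hyperbolic plane}, Electron. Res.
Announc. Math. Sci. \textbf{15} (2008) 8--16, arXiv:0710.0507.

\bibitem{Car} E. Cartan, \textit{Sur les vari\'et\'es de courbure constante
d'un espace euclidien ou non-euclidien}, Bull. Soc. Math. France \textbf{47}
(1919) 125--160; \textbf{48} (1920) 132--208.

\bibitem{DOV} M. Dajczer, C.-R. Onti and Th. Vlachos, \textit{Isometric
immersions with flat normal bundle between space forms}, Arch. Math.
\textbf{116} (2021) 577--583, arXiv:2008.03929.

\bibitem{Gla} G. Glaeser, \textit{Racine carr\'ee d'une fonction
diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963) 203--210.

\bibitem{Gui} F. Guimar\~aes, \textit{A proper real analytic isometric
embedding of $\HH^2$ into $\R^4$ and smooth isometric immersions of $\HH^n$
into $\R^{2n}$}, Preprint (2026), arXiv:2612.45043.

\bibitem{Haz} J.\,N. Hazzidakis, \textit{\"Uber einige Eigenschaften der
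Fl\"achen mit constantem Kr\"ummungsmaass}, J. Reine Angew. Math. \textbf{88}
(1880) 68--73.

\bibitem{Hil} D. Hilbert, \textit{\"Uber Fl\"achen von constanter Gaussscher
Kr\"ummung}, Trans. Amer. Math. Soc. \textbf{2} (1901) 87--99.

\bibitem{Moo} J.\,D. Moore, \textit{Isometric immersions of space forms in
space forms}, Pacific J. Math. \textbf{40} (1972) 157--166.

\bibitem{Moo2} J.\,D. Moore, \textit{Submanifolds of constant negative
curvature: a generalization of Hilbert's theorem}, Preprint (2025),
arXiv:2512.00973.

\bibitem{Nik} Y.\,A. Nikolayevsky, \textit{Non-immersion theorem for a class of
hyperbolic manifolds}, Differential Geom. Appl. \textbf{9} (1998) 239--242.

\bibitem{Ped} F. Pedit, \textit{A non-immersion theorem for spaceforms},
Comment. Math. Helv. \textbf{63} (1988) 672--674.

\bibitem{PS} L. Polterovich and M. Sodin, \textit{A growth gap for
diffeomorphisms of the interval}, J. Anal. Math. \textbf{92} (2004) 191--209.

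\bibitem{Xav} F. Xavier, \textit{A non-immersion theorem for hyperbolic
manifolds}, Comment. Math. Helv. \textbf{60} (1985) 280--283.

\end{thebibliography}
\end{document}
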